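# A short proof of van Ittersum's bound for the least integer zero of a non-singular system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ittersum proved that a non-singular, locally soluble system of integer polynomials in many variables has an integer zero bounded by an explicit power of its height. His proof uses Deligne's theorem on the Weil conjectures and a sharp arithmetic Nullstellensatz. We give a short proof that uses only textbook tools. The hypotheses are the same and the exponent is slightly smaller.

## 1. Introduction

Let $f=(f_1,\dots,f_r)$ be polynomials of degree $d\ge2$ in $\mathbb Z[x_1,\dots,x_n]$, and let $\tilde f$ be the system of their degree $d$ parts. Let $C$ and $\tilde C$ be the largest absolute values of the coefficients of $f$ and $\tilde f$. Put
$$\Delta=\max_{b\in\mathbb Z^r\setminus\{0\}}\dim\{x\in\mathbb C^n:\nabla(b\cdot\tilde f)(x)=0\},\qquad K=\frac{n-\Delta}{2^{d-1}},\qquad \ell=r(d-1).$$
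We assume the following throughout.

- **(H1) Many variables.** $K>(r+1)\ell$.
- **(H2) Non-singularity.** The Jacobian matrix of $f$ has rank $r$ at every complex zero of $f$. That of $\tilde f$ has rank $r$ at every non-zero complex zero of $\tilde f$.
- **(H3) Local solubility.** The system $f$ has a zero in $\mathbb Z_p^n$ for every prime $p$, and $\tilde f$ has a zero in $\mathbb R^n\setminus\{0\}$.

Under these hypotheses van Ittersum [vI, Theorem 1.1] proved that $f$ has a zero $x\in\mathbb Z^n\setminus\{0\}$ with
$$\max_i|x_i|\ll (C^3\tilde C^2)^{2n^2r^{n+1}(d-1)^nd\cdot\frac{K+(r+1)\ell}{K-(r+1)\ell}}.\tag{1}$$
We prove the following.

**Theorem.** *Assume (H1)–(H3), and put $D=(n+1)\,r\,d^r\ell^{\,n-r}$. Then $f$ has a zero $x\in\mathbb Z^n\setminus\{0\}$ with*
$$\max_i|x_i|\le c(n,r,d)\,C^{\,5nD\cdot\frac{K+\ell}{K-(r+1)\ell}}.$$

This implies (1). Indeed, (H1) gives $n\ge2K>2rd\ge4$, so $5(n+1)\le 6n$. Also $d^{r-1}\le\ell^{r-1}$. Hence
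$$5nD\le 6n^2rd\,\ell^{\,n-1}\le 6n^2r^{n+1}(d-1)^nd.$$

### Previous work

The bound (1) is a quantitative form of Birch's theorem [Bi]. As far as I know, it is the best bound in this generality, and van Ittersum's proof is the only one. Much smaller exponents are known for one quadratic form [Ca] and for one cubic [BDE, Be2], by methods special to those degrees. Diao and Wurzinger [DW] recently weakened Birch's condition on $n$ for a single form, but their estimates are not uniform in the form.

### What is new

We still use the circle method. The proof in [vI] is simplified in four ways.

1. **Deligne's theorem is not needed.** In [vI] it controls the singular series at the primes of good reduction. We instead multiply together prime powers at which the exponential sums are large, and apply Weyl's bound to the product (Proposition 6). No geometry over finite fields is used.
2. **The arithmetic Nullstellensatz [DKS] is not needed.** Perturbing a classical resultant bounds the Jacobian from below at every place (Lemma 4). The only quantitative input is the degree of the resultant.
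3. **One estimate replaces three.** A Weyl bound with no $P^\varepsilon$ loss (Proposition 2) handles the minor arcs by a dyadic sum. Letting $P\to\infty$ in it bounds the complete sums and the oscillatory integral together. There is no sliding scale.
4. **One contraction argument serves all places** (Lemma 5). It replaces Hensel's lemma, the quantitative inverse function theorem and the change of variables in the singular integral.

Sections 2 and 3 streamline known arguments. The differencing is that of Birch and Davenport, and the rank dichotomy is due to Dietmann [Di] and Schindler [Sc]. Lemma 1(b) is Davenport's shrinking lemma, with Bernert's proof [Be1]. Bounding complete sums and integrals by taking $P$ large is standard; see [Bi, §5] and [BHB, §8]. Treating them together is in the spirit of Igusa [Ig]. All these steps are proved below.

### Conventions and tools

Implied constants depend only on $n,r,d$. We write $|\cdot|$ for the real or $p$-adic maximum norm, $\|\cdot\|$ for the distance to the nearest integer vector, and $e(t)=e^{2\pi it}$. Put
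$$\kappa=K/\ell,\qquad \eta=\kappa-r-1>0,\qquad B=C^{n/2}.$$
For given $n,r,d$ there are only finitely many possible $\eta$, so implied constants may depend on $\eta$. Since $K\le n/2$, we have $C^{r\kappa}\le B$.

We use Poisson summation, Dirichlet's approximation theorem, the contraction principle, basic dimension theory, and the following two standard facts.

**(F1) The trivial point count.** If $Z\subset\mathbb C^\nu$ has dimension at most $k$ and is defined by equations of degree at most $d$, then it contains $O_{\nu,d}(H^k)$ integer points of norm at most $H$, for $H\ge1$.

(By Bézout's theorem, $Z$ has boundedly many components, each of bounded degree. On a component of positive dimension some coordinate is non-constant. Fix it in $O(H)$ ways and induct on the dimension.)

**(F2) The resultant** [CLO, Chapter 3, Theorems 2.3 and 3.1]. For $\nu$ forms of degrees $d_1,\dots,d_\nu\geq 1$ in $\nu$ variables, there is a polynomial $\operatorname{Res}$ over $\mathbb Z$ in their coefficients that vanishes exactly when the forms have a common non-zero complex zero. It is homogeneous of degree $d_1\cdots d_\nu/d_i$ in the coefficients of the $i$-th form.

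Since $\mathbb Q_p$ embeds in $\mathbb C$ as a field, $\operatorname{Res}$ also vanishes on forms over $\mathbb Q_p$ with a common non-zero zero.

## 2. Weyl's inequality

For a real symmetric $n\times n$ matrix $L$ and $X,\delta>0$, let $M(X,\delta)$ be the number of pairs $(h,m)\in\mathbb Z^n\times\mathbb Z^n$ with $|h|\le X$ and $|Lh-m|\le\delta$.

**Lemma 1.**

*(a) We have $\displaystyle\sum_{|h|\le X}\ \sum_{m\in\mathbb Z^n}(1+|Lh-m|/\delta)^{-n-1}\ll M(X,\delta)$.*

*(b) If $2nX\delta<1$ and $t\ge1$, then $M(X,\delta)\ll t^nM(X/t,\delta/t)$.*

*Proof.* (a) Sort the pairs by the orthant containing $h$ and by the cube $\delta(j+[0,1)^n)$, $j\in\mathbb Z^n$, containing $Lh-m$. The difference of two pairs in one class is counted by $M(X,\delta)$, so each class has at most $M(X,\delta)$ members. Now use $\sum_j(1+|j|)^{-n-1}\ll1$.

(b) Let $(h,m)$ and $(h',m')$ be counted by $M(X,\delta)$. Since $L$ is symmetric,
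$$h\cdot m'-h'\cdot m=h\cdot(m'-Lh')-h'\cdot(m-Lh).$$
This integer has absolute value at most $2nX\delta<1$, so it is zero. The counted pairs therefore span an isotropic subspace for the standard symplectic form, and they generate a group $\Lambda\subset\mathbb Z^{2n}$ of rank at most $n$.

Put $k=\lceil2t\rceil$. There are at most $k^n$ cosets of $k\Lambda$ in $\Lambda$. Two counted pairs in one coset differ by $k$ times a pair counted by $M(X/t,\delta/t)$. ∎

Fix a smooth function $w:\mathbb R^n\to[0,1]$ that is supported in $|x|\le\frac12$ and equals $1$ on $|x|\le\frac14$. For $P\ge1$ and $\alpha\in\mathbb R^r$ define
$$S(\alpha)=P^{-n}\sum_{x\in\mathbb Z^n}w(x/P)\,e(\alpha\cdot f(x)),\qquad \operatorname{ht}(\alpha)=\min_{q\in\mathbb Z_{\ge1}}\max\big(q,\,P^d\|q\alpha\|\big).$$
Both are functions on $\mathbb T^r=(\mathbb R/\mathbb Z)^r$.

**Proposition 2.** *We have $S(\alpha)\ll B\operatorname{ht}(\alpha)^{-\kappa}$, uniformly in $P$ and $\alpha$.*

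*Proof.* Define $H>0$ by $C^rH^\ell=c\operatorname{ht}(\alpha)$, where $c$ is a small positive constant. It suffices to prove $S(\alpha)\ll H^{-K}$. This is trivial if $H<1$.

Dirichlet's theorem gives $q\ll P^{\ell}$ with $\|q\alpha\|\le P^{1-d}$, so $\operatorname{ht}(\alpha)\ll P^\ell$. For small $c$ we may therefore assume $1\le H\le P$.

*Differencing.* For $b\in\mathbb R^r$ and $h=(h_1,\dots,h_{d-1})$, define the vector $\Gamma_b(h)$ by
$$x\cdot\Gamma_b(h)=\partial_{h_1}\cdots\partial_{h_{d-1}}(b\cdot\tilde f)(x),$$
where $\partial_{h_i}$ is the derivative in the direction $h_i$. It is linear in $b$. As a function of any one $h_i$, it is given by a symmetric matrix.

Squaring $d-1$ times and using the Cauchy–Schwarz inequality gives
$$|S(\alpha)|^{2^{d-1}}\ll P^{-n(d-1)}\sum_{|h|\le P}\Big|P^{-n}\sum_{x}w_h(x/P)\,e(x\cdot\Gamma_\alpha(h))\Big|.$$
Here $w_h$ is a product of $2^{d-1}$ translates of $w$, so $\widehat{w_h}(\xi)\ll(1+|\xi|)^{-n-1}$ uniformly in $h$. Put $\delta=1/(3nP)$. By Poisson summation, the term inside the absolute value is
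$$\ll\sum_{m\in\mathbb Z^n}\big(1+|\Gamma_\alpha(h)-m|/\delta\big)^{-n-1}.$$

Apply Lemma 1(a) to $h_1$. Then apply Lemma 1(b), with $X=P$ and $t=P/H$, to each of $h_1,\dots,h_{d-1}$ in turn. Since $\delta<\frac12$, in the resulting count $m$ is determined by $h$. We obtain
$$|S(\alpha)|^{2^{d-1}}\ll H^{-n(d-1)}\,\#\mathcal H,\tag{2}$$
where
$$\mathcal H=\{h\in\mathbb Z^{n(d-1)}:\ |h|\le H,\ \|\Gamma_\alpha(h)\|\le H^{d-1}P^{-d}\}.$$

*The dichotomy.* For $h\in\mathcal H$, each coordinate of $\Gamma_b(h)$ has the form $b\cdot v$, with $v\in\mathbb Z^r$ independent of $b$ and $|v|\ll CH^{d-1}$. Suppose that these vectors $v$ span $\mathbb Q^r$ as $h$ runs over $\mathcal H$. Take $r$ independent ones as the rows of a matrix $\Psi$, and put $q=|\det\Psi|$. Then $\|\Psi\alpha\|\le H^{d-1}P^{-d}$. Multiplying by the adjugate of $\Psi$, we find
$$1\le q\ll C^rH^\ell,\qquad P^d\|q\alpha\|\ll C^{r-1}H^\ell.$$
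Thus $\operatorname{ht}(\alpha)\ll c\operatorname{ht}(\alpha)$, which is false for small $c$.

Hence there is $b\in\mathbb Z^r\setminus\{0\}$ such that $\mathcal H$ lies in the complex cone $Z=\{h:\Gamma_b(h)=0\}$. The diagonal $h_1=\dots=h_{d-1}$ has codimension $n(d-2)$, and it meets every component of $Z$ at $0$. Its intersection with $Z$ has dimension at most $\Delta$, because
$$\Gamma_b(x,\dots,x)=(d-1)!\,\nabla(b\cdot\tilde f)(x).$$
So $\dim Z\le n(d-2)+\Delta$. By (F1) and (2), $|S(\alpha)|^{2^{d-1}}\ll H^{\Delta-n}$, as required. ∎

## 3. The asymptotic formula

For $a/q\in(\mathbb Q/\mathbb Z)^r$ in lowest terms and $\gamma\in\mathbb R^r$, put
$$E(a/q)=q^{-n}\sum_{y\bmod q}e(a\cdot f(y)/q),\qquad I(\gamma)=\int_{\mathbb R^n}w(x)\,e(\gamma\cdot\tilde f(x))\,dx,$$
$$A(q)=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}E(a/q),\qquad \mathfrak S=\sum_{q\ge1}A(q),\qquad \mathfrak J=\int_{\mathbb R^r}I(\gamma)\,d\gamma.$$

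**Proposition 3.** *The function $I$ is integrable, and*
$$A(q)\ll Bq^{-1-\eta}.\tag{3}$$
*If $Q\ge2$ and $P=Q^{r+2+\eta}$, then*
$$P^{rd-n}\sum_{x\in\mathbb Z^n,\ f(x)=0}w(x/P)=\mathfrak S\mathfrak J+O(BQ^{-\eta}).\tag{4}$$

*Proof.* Give $\Omega=(\mathbb Q/\mathbb Z)^r\times\mathbb R^r$ the product of counting measure and Lebesgue measure. For the moment let $P\geq1$ be arbitrary. For $\omega=(a/q,\gamma)$ put
$$\langle\omega\rangle=q\max(1,|\gamma|),\qquad T(\omega)=E(a/q)I(\gamma),\qquad \psi(\omega)=a/q+P^{-d}\gamma\in\mathbb T^r.$$

For $X\ge1$ let $\Omega(X)=\{\omega:\langle\omega\rangle\le X\}$. This set has measure at most $\sum_{q\le X}q^r(2X/q)^r\ll X^{r+1}$. Its image under $\psi$ is $\{\alpha:\operatorname{ht}(\alpha)\le X\}$, which therefore has measure $\ll P^{-rd}X^{r+1}$.

If $2X^2<P^d$, then $\psi$ is injective on $\Omega(X)$. Indeed, two points with the same image satisfy
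$$\|a/q-a'/q'\|\le P^{-d}|\gamma-\gamma'|\le \frac{2X^2}{qq'P^d}<\frac1{qq'},$$
which forces $a/q=a'/q'$ and then $\gamma=\gamma'$.

Next, for $q\le P$ we have
$$S(\psi(\omega))=T(\omega)+O(C\langle\omega\rangle/P).\tag{5}$$
To see this, split $x$ into residue classes modulo $q$ and use $P^{-d}f(x)=\tilde f(x/P)+O(C/P)$. Each class gives a Riemann sum of mesh $q/P$ for $I(\gamma)$, and the integrand has gradient $O(C(1+|\gamma|))$.

Now fix $\omega$ and let $P\to\infty$. Injectivity gives $\operatorname{ht}(\psi(\omega))=\langle\omega\rangle$ for large $P$. So (5) and Proposition 2 give
$$T(\omega)\ll B\langle\omega\rangle^{-\kappa}.$$
Taking $q=1$ shows that $I$ is integrable. Taking $\gamma=0$ gives (3), since $I(0)\gg1$.

Finally let $P=Q^{r+2+\eta}$. Summing over dyadic ranges, and using the two measure bounds above, we get
$$P^{rd}\int_{\operatorname{ht}(\alpha)>Q}|S|+\int_{\langle\omega\rangle>Q}|T|\ll B\sum_{j\ge0}(2^jQ)^{r+1-\kappa}\ll BQ^{-\eta}.$$
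Since $2Q^2<P^d$, injectivity and (5) give
$$P^{rd}\int_{\operatorname{ht}(\alpha)\le Q}S-\int_{\Omega(Q)}T\ll CQ^{r+2}/P\le BQ^{-\eta}.$$
The left side of (4) is $P^{rd}\int_{\mathbb T^r}S$, and $\int_\Omega T=\mathfrak S\mathfrak J$. This proves (4). ∎

## 4. Two local lemmas

Let $g$ be a system of $r$ polynomials over $\mathbb R$ or $\mathbb Q_p$. Write $\mu(g,z)$ for the largest absolute value of an $r\times r$ minor of its Jacobian matrix at $z$.

**Lemma 4.** *Let $F$ be a system of $r$ forms of degree $d$ in $\nu\in\{n,n+1\}$ variables, with integer coefficients of absolute value at most $C$. Suppose that its Jacobian has rank $r$ at every non-zero complex zero. Then there is an integer $N$ with $0<|N|\ll C^D$ such that every zero $z$ of $F$ with $|z|=1$ satisfies*
$$\mu(F,z)\ge|N|_p\quad\text{if }z\in\mathbb Q_p^\nu,\qquad\qquad \mu(F/C,z)\gg C^{-D}\quad\text{if }z\in\mathbb R^\nu.$$

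*Proof.* The $r\times r$ minors of the Jacobian are forms of degree $\ell$ with coefficients $O(C^r)$. They have no common zero on the projective variety $F=0$, which has dimension $\nu-r-1$. So there are complex linear combinations $G=(G_1,\dots,G_{\nu-r})$ of the minors with no common zero on it: choose each one not to vanish identically on any component left by its predecessors.

Thus $\operatorname{Res}(F,G)$ is a non-zero polynomial of bounded degree in the coefficients of these linear combinations. We can therefore choose those coefficients to be integers of size $O(1)$ with $N=\operatorname{Res}(F,G)\ne0$. By (F2),
$$N=C^{D'}\operatorname{Res}(F/C,\,G/C^r),$$
where, since $\ell\le rd$,
$$D'=rd^{r-1}\ell^{\nu-r}+r(\nu-r)d^r\ell^{\nu-r-1}\le\nu rd^r\ell^{\nu-r-1}\le D.$$
The forms $F/C$ and $G/C^r$ have bounded coefficients, so $|N|\ll C^D$.

Scale $z$ by a number of absolute value $1$ so that $z_i=1$ for some $i$. Put
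$$G'(x)=G(x)-G(z)\,x_i^\ell.$$
Then $F$ and $G'$ both vanish at $z$, so $\operatorname{Res}(F,G')=0$.

A polynomial over $\mathbb Z$ is $1$-Lipschitz on $\mathbb Z_p$-points. In the $p$-adic case this gives
$$|N|_p=|\operatorname{Res}(F,G)-\operatorname{Res}(F,G')|_p\le|G(z)|\le\mu(F,z).$$
In the real case, $\operatorname{Res}$ is Lipschitz on bounded sets and vanishes at $(F/C,G'/C^r)$. Since $|N|\ge1$, this gives
$$C^{-D}\le|\operatorname{Res}(F/C,\,G/C^r)|\ll|G(z)|/C^r\ll\mu(F/C,z).\qquad∎$$

**Lemma 5.** *Let $g$ be a system of $r$ polynomials of degree at most $d$ in $n$ variables over $\mathbb Q_p$ or $\mathbb R$, with coefficients of absolute value at most $1$. Let $z$ be a zero with $|z|\le1$ and $\mu=\mu(g,z)>0$. Then, in the respective cases,*
$$\operatorname{vol}\{x\in\mathbb Z_p^n:|g(x)|\le p^{-j}\}\ge p^{-jr}(\mu^2/p)^{n-r}\qquad(j=0,1,2,\dots),$$
$$\operatorname{vol}\{x\in[-3,3]^n:|g(x)|\le\varepsilon\}\gg\varepsilon^r\mu^{2(n-r)}\qquad(0<\varepsilon\le1).$$
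*Here $\mathbb Z_p^n$ has volume $1$.*

*Proof.* Order the variables so that the first $r$ columns of the Jacobian at $z$ form a matrix $J$ with $|\det J|=\mu$. Write $x=z+(u,v)$, where $u$ has $r$ coordinates, and put
$$\Phi_v(u)=-J^{-1}\big(g(z+(u,v))-Ju\big).$$
A fixed point of $\Phi_v$ gives a zero of $g$.

The polynomial in brackets has no constant term, and each of its monomials that involves $u$ has degree at least $2$. So for $|u|,|u'|,|v|\le s\le1$, Cramer's rule gives
$$|\Phi_v(u)-\Phi_v(u')|\le \frac{c_0s}{\mu}|u-u'|,\qquad |\Phi_v(0)|\le \frac{c_0|v|}{\mu}.$$
Over $\mathbb Q_p$ we have $c_0=1$. Over $\mathbb R$ we have $c_0=O(1)$, and we may take $c_0\ge\mu$.

Over $\mathbb Q_p$, take $s=\mu/p$ and any $v$ with $|v|\le\mu^2/p$. Over $\mathbb R$, take $s=\mu/(2c_0)$ and any $v$ with $|v|\le s^2$. In both cases $\Phi_v$ is a contraction of the ball $|u|\le s$ into itself, so it has a fixed point $u(v)$.

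The map $g$ is $1$-Lipschitz on $\mathbb Z_p^n$, or $O(1)$-Lipschitz on $[-3,3]^n$. Hence the slice of our set at each such $v$ contains a ball about $u(v)$, of radius $p^{-j}$ or $\gg\varepsilon$ respectively. Integrate over $v$. ∎

## 5. The main term

**Proposition 6.** *We have $\mathfrak S\gg B^{-2n}C^{-2D(n-r)}$.*

*Proof.* The function $A$ is multiplicative, by the Chinese remainder theorem. So (3) gives $\mathfrak S=\prod_p\sigma_p$, where by orthogonality
$$\sigma_p=\sum_{k\ge0}A(p^k)=\lim_{j\to\infty}p^{jr}\operatorname{vol}\{x\in\mathbb Z_p^n:|f(x)|\le p^{-j}\}.$$

*A bound for every prime.* Let $F(x_0,x)=x_0^df(x/x_0)$. This system satisfies the hypothesis of Lemma 4: use (H2) for $f$ where $x_0\ne0$, and for $\tilde f$ where $x_0=0$. Let $N$ be the resulting integer, and let $z\in\mathbb Z_p^n$ be a zero of $f$.

By Euler's identity, the $x_0$-column of the Jacobian of $F$ at $(1,z)$ is a $\mathbb Z_p$-linear combination of the other columns. Hence $\mu(f,z)=\mu(F,(1,z))\ge|N|_p$, and Lemma 5 gives
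$$\sigma_p\ge(|N|_p^2/p)^{n-r}.\tag{6}$$

*Bad primes.* Call $p$ *bad* if $|A(p^k)|>3^{-k}$ for some $k\ge1$, and *good* otherwise. Take any finite set of bad primes greater than $9$. Choose one such power $p^k$ for each, and let $q$ be the product of these powers. Since $3^{-k}>p^{-k/2}$, multiplicativity and (3) give
$$q^{-1/2}\le|A(q)|\ll B/q.$$
Thus $q\ll B^2$. It follows that the product of all bad primes is $O(B^2)$. Since $\prod_p|N|_p=1/|N|$, the bound (6) now gives
$$\prod_{p\text{ bad}}\sigma_p\gg(B|N|)^{-2(n-r)}\gg(BC^D)^{-2(n-r)}.$$

*Good primes.* Put $t_p=\sum_{k\ge1}|A(p^k)|$. If $p$ is good then $t_p\le\frac12$, so $\sigma_p\ge1-t_p\ge(1+t_p)^{-2}$. By (3) again,
$$\prod_{p\text{ good}}\sigma_p\ge\prod_p(1+t_p)^{-2}=\Big(\sum_q|A(q)|\Big)^{-2}\gg B^{-2}.$$
Multiply the two products and use $r\ge1$. ∎

**Proposition 7.** *We have $\mathfrak J\gg C^{-r-2D(n-r)}$.*

*Proof.* Write $|\cdot|_2$ for the Euclidean norm. Dominated convergence and the Fourier transform of the Gaussian give
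$$\mathfrak J=\lim_{\varepsilon\to0}\int I(\gamma)\,e^{-\pi\varepsilon^2|\gamma|_2^2}\,d\gamma=\lim_{\varepsilon\to0}\varepsilon^{-r}\int w(x)\,e^{-\pi|\tilde f(x)|_2^2/\varepsilon^2}\,dx.$$

By (H3), $\tilde f$ has a real zero $z$ with $|z|=1$. Lemma 4 gives $\mu(\tilde f/C,z)\gg C^{-D}$. Apply Lemma 5 to $\tilde f/C$, with $\varepsilon/C$ in place of $\varepsilon$. For $\varepsilon\le1$ it shows that the set
$$U=\{x\in[-3,3]^n:|\tilde f(x)|\le\varepsilon\}$$
has volume $\gg(\varepsilon/C)^rC^{-2D(n-r)}$. On $\frac1{12}U$ we have $w=1$ and $|\tilde f|\le\varepsilon$, so the last integrand above is $\gg1$ there. It is non-negative everywhere, and the result follows. ∎

## 6. Proof of the Theorem

Since $D\ge2n$, we have $B^{2n+1}\le C^{nD}$. Propositions 6 and 7 therefore give
$$\frac{B}{\mathfrak S\mathfrak J}\ll B^{2n+1}C^{r+4D(n-r)}\le C^{5nD}.$$
Define $Q$ by $Q^\eta=c_1C^{5nD}$, where $c_1=c_1(n,r,d)$ is large, and put $P=Q^{r+2+\eta}$.

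The point $x=0$ contributes at most $P^{rd-n}\le P^{-1}\le Q^{-\eta}$ to the left side of (4). Hence, if $c_1$ is large enough,
$$P^{rd-n}\sum_{x\ne0,\ f(x)=0}w(x/P)=\mathfrak S\mathfrak J+O(BQ^{-\eta})=\mathfrak S\mathfrak J\,\big(1+O(1/c_1)\big)>0.$$
So $f$ has a non-zero integer zero with
$$|x|\le P\ll C^{5nD(r+2+\eta)/\eta}.$$
Finally,
$$\frac{r+2+\eta}{\eta}=\frac{\kappa+1}{\kappa-r-1}=\frac{K+\ell}{K-(r+1)\ell}.\qquad∎$$

**Remark (forms).** A homogeneous system is singular at the origin, so [vI] treats it in a separate theorem. The same proof covers that case. Suppose that $f=\tilde f$ satisfies (H1) and the second half of (H2), and has non-trivial zeros over $\mathbb R$ and over every $\mathbb Q_p$. To obtain (6), apply Lemma 4 to $f$ itself at a primitive $p$-adic zero.

Only $\nu=n$ is then used, so $D$ may be replaced throughout by $D_0=nrd^r\ell^{\,n-r-1}\ge2n$. Since $5nD_0\le6n^2r^n(d-1)^{n-2}d$, this also recovers van Ittersum's bound for forms.
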